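\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[subsection]{Example}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\x}{\mathscr}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}

\title[Divisorial modules of arbitrary divisors]{Finite generation of divisorial modules of arbitrary divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Birkar proved that a complex log canonical pair has a good minimal model exactly when its log canonical algebra and modules are finitely generated. We extend this criterion to every Cartier divisor on a normal projective scheme over an excellent ring, with a decomposition of Zariski type in place of the minimal model. Over any Noetherian ring, we show that the modules of one very ample divisor, independent of the given divisor, control the algebra and all torsion-free modules. If the algebra is finitely generated, finite generation of a module is decided by its growth on the generic fibre.
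\end{abstract}

\maketitle
\tableofcontents

\section{Divisorial modules and good decompositions}

Let $X$ be an integral scheme, projective over a Noetherian ring $A$, and let $L$ be a Cartier divisor on $X$. Following \cite{B}, we consider the \emph{divisorial algebra} and the \emph{divisorial modules}
$$
R(L)=\bigoplus_{m\ge 0}H^0(X,mL),\qquad M^p_{\x F}(L)=\bigoplus_{m\ge p}H^0(X,\x F(mL)),
$$
where $\x F$ is a coherent sheaf and $p\in\Z$. We write $M^p_G(L)$ if $\x F=\x O_X(G)$. Finite generation is meant over $A$ for the algebra and over $R(L)$ for the modules.

Suppose that $L$ is a pseudo-effective multiple of $K_X+B$, where $(X,B)$ is a lc pair over $\C$. Birkar \cite[Theorem 1.3]{B} proved that the pair has a good log minimal model iff $R(L)$ is finitely generated and $M^0_G(L)$ is finitely generated for every very ample $G$. For klt pairs with big boundary, these modules had been considered in \cite[\S 3]{DHP}. Proofs of the existence of good minimal models of complex lc pairs have now been given in the preprints \cite{OpenAI}, \cite{HJL}, so in that setting both sides of the equivalence hold. For other divisors finite generation often fails, and the minimal model program, on which Birkar's proof rests, is not available. Our aim is to determine exactly when it holds. Our proofs do not use these preprints.

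We may and will assume that $A=H^0(X,\x O_X)$. Let $k$ be the fraction field of $A$, let $X_k$ be the generic fibre, and put
$$
n=\dim X_k,\qquad h(\x F)=\dim_k H^0(X_k,\x F),\qquad \kappa=\kappa(L|_{X_k}).
$$
We call $L$ \emph{pseudo-effective} if $L|_{X_k}$ is so. Otherwise $M^p_{\x F}(L)$ vanishes in large degrees for all torsion-free $\x F$, and there is nothing to study.

Let $g\colon W\to T$ be a contraction with $W$ normal. We say that an effective Cartier divisor $E$ on $W$ is \emph{negative over $T$} if there are a $g$-ample divisor $G$ and an integer $t>0$ such that $\Supp E$ lies in the stable base locus of $G+tE$ over $T$. A \emph{good decomposition} of $L$ is a linear equivalence
$$
Jf^*L\sim g^*H+E,
$$
where $J>0$ is an integer, $f\colon W\to X$ is a projective birational morphism with $W$ normal, $g\colon W\to T$ is a contraction onto a projective $A$-scheme, $H$ is ample on $T$, and $E\ge0$ is negative over $T$.\\

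\textbf{Results of this paper.}
In section 2, we treat one module at a time.

\begin{thm}\label{t-one}
Assume that $X$ is normal and $\kappa\ge 0$. For a torsion-free coherent sheaf $\x F$ and an integer $p$, the following are equivalent:

$(1)$ $M^p_{\x F}(L)$ has finite rank over $R(L)$;

$(2)$ $M^p_{\x F}(L)$ embeds in a graded free $R(L)$-module of finite rank;

$(3)$ $h(\x F(mL))=O(m^\kappa)$.

\noindent If $R(L)$ is finitely generated, they hold iff $M^p_{\x F}(L)$ is finitely generated.
\end{thm}

In section 3, we show that one divisor tests condition $(3)$ for all sheaves, and that the condition cannot fail by an arbitrarily small amount.

\begin{thm}\label{t-test}
Assume that $X$ is normal. There is a very ample divisor $G_0$ on $X$ such that the following hold for every Cartier divisor $L$.

$(1)$ If $L$ is pseudo-effective, then $h(mL+G_0)>0$ for all $m\ge 0$.

$(2)$ If $\kappa\ge 0$, then either $h(\x F(mL))=O(m^\kappa)$ for every torsion-free coherent $\x F$, or $\kappa<n$ and there is $c>0$ such that
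$$
h(mL+G_0)\ge c\,m^{\kappa+\frac{1}{n-\kappa}}
$$
for all sufficiently large and divisible $m$.
\end{thm}

For smooth projective varieties, part $(1)$ and the case $\kappa=0$ of part $(2)$, with a linear lower bound, go back to Nakayama \cite[Chapter V]{Nakayama}; see \cite{Mustata}, \cite{CHMS} for positive characteristic. For $\kappa\ge1$, the exponent is optimal when $n-\kappa=2$ (Example \ref{e-gap}). We do not know the optimal exponent when $\kappa\ge 1$ and $n-\kappa\ge3$.

In section 4, we prove the main result.

\begin{thm}\label{t-main}
Let $X$ be a normal integral scheme, projective over a Noetherian ring $A$, and let $G_0$ be as in Theorem \ref{t-test}. For every pseudo-effective Cartier divisor $L$, the following are equivalent:

$(1)$ $R(L)$ is finitely generated, and so is $M^0_G(L)$ for every very ample $G$;

$(2)$ $M^p_{\x F}(L)$ is finitely generated for every torsion-free coherent $\x F$ and every $p$;

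$(3)$ $M^p_{G_0}(L)$ is finitely generated for every $p\ge0$;

$(4)$ $R(L)$ is finitely generated, $\kappa\ge 0$, and $h(mL+G_0)=O(m^\kappa)$.

\noindent If $\kappa<n$, the bound in $(4)$ can be weakened to $o(m^{\kappa+1/(n-\kappa)})$. If $A$ is excellent, the conditions are also equivalent to:

$(5)$ $L$ has a good decomposition.
\end{thm}

Condition $(1)$ is Birkar's. There is no restriction on the dimension or the characteristic, and $L$ need not be related to the canonical divisor. Conditions $(2)$ and $(3)$ assume nothing about $R(L)$. Condition $(4)$ says that, once $R(L)$ is finitely generated, only the generic fibre matters. For instance, granting \cite{OpenAI} or \cite{HJL}, for a lc pair projective and flat over $\Z$ with $K_X+B$ pseudo-effective, all five conditions are equivalent to finite generation of the log canonical algebra alone. For complex lc pairs, passing from the generic fibre to the total space by means of a finitely generated algebra is a method of \cite{B-flips}, \cite{HX}.

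The natural attempts to simplify the statement fail. In $(3)$, one cannot take only $p=0$, even if all very ample divisors are allowed (Example \ref{e-p0}). In $(4)$, the bound cannot be replaced by $\kappa=\kappa_\sigma$, the consequence of finite generation found in \cite[Theorem 4.2]{B}. In $(5)$, a Zariski decomposition with semi-ample positive part is not enough; compare the description of abundant divisors in \cite[Theorem 1.4]{CP}. Both points are shown by Example \ref{e-gap}. Normality cannot be dropped (Example \ref{e-nonnormal}), and Remark \ref{r-nonnormal} gives the correct statement without it.

We do not claim that $E$ can be contracted. This is false for general $L$ (Remark \ref{r-contract}), and we do not address it for lc pairs in positive or mixed characteristic. In section 5, we contract $E$ for complex generalised pairs in the sense of \cite{BZ}, which need not have good minimal models.

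\begin{thm}\label{t-pairs}
Let $Z=\Spec A$ be a complex variety and $(X/Z,B+M)$ a generalised lc pair with rational data. Assume that $L=I(K_X+B+M)$ is Cartier and pseudo-effective$/Z$, where $I>0$ is an integer. Then the pair has a log minimal model on which $K_Y+B_Y+M_Y$ is semi-ample$/Z$ iff the conditions of Theorem \ref{t-main} hold.
\end{thm}

Taking $M=0$ and condition $(1)$ gives \cite[Theorem 1.3]{B}. For other criteria for minimal models of generalised pairs, see \cite{TX}.\\

\textbf{Conventions.}
A contraction is a projective morphism $g\colon W\to T$ with $g_*\x O_W=\x O_T$. Ample means ample over $A$ unless another base is named. We often omit pullbacks of divisors from the notation, and write $W\setminus E$ for $W\setminus\Supp E$. We use Iitaka's estimate $h(mL)=O(m^\kappa)$ for $\kappa\ge0$. If $G$ is ample on an integral projective scheme, then every torsion-free coherent sheaf $\x F$ embeds in $\x O(aG)^{\oplus r}$ for some $a,r>0$, because $\x F^\vee(aG)$ is globally generated for $a\gg0$. We use this without comment.

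\section{Modules of finite rank}

The idea of this section is the classical one behind the Wronskian. The coordinates of a section in a given basis are computed by differential operators, and these create poles of bounded order only.

\begin{lem}\label{l-diff}
Let $Q\subseteq\Omega$ be a finitely generated field extension with $Q$ algebraically closed in $\Omega$, and let $A\to Q$ be a ring homomorphism. Let $V\subseteq\Omega$ be a finite-dimensional $Q$-subspace. Then every $Q$-linear map $\lambda\colon V\to\Omega$ extends to a $Q$-linear map $P\colon\Omega\to\Omega$ with the following property. If $B\subseteq\Omega$ is a finitely generated $A$-algebra and $N\subseteq \Omega$ is a finitely generated $B$-module, then $P(N)$ lies in a finitely generated $B$-submodule of $\Omega$.
\end{lem}
\begin{proof}
Regard the Noetherian ring $S=\Omega\otimes_Q\Omega$ as an $\Omega$-vector space through the left factor, and let $I$ be the kernel of the multiplication $S\to\Omega$. Since $Q$ is algebraically closed in $\Omega$, the extension is geometrically irreducible, so $S$ has only one minimal prime. If $x$ is a transcendence basis of $\Omega/Q$, then $S$ is finite and free over the domain $\Omega\otimes_QQ(x)$, so $S$ has no embedded primes. Thus all zero divisors of $S$ are nilpotent, and Krull's intersection theorem gives $\bigcap_l I^l=0$.

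It follows that the finite-dimensional space $\Omega\otimes_QV$ injects into $S/I^l$ for some $l$. Extend $\omega\otimes v\mapsto\omega\lambda(v)$ to an $\Omega$-linear map $\Lambda\colon S/I^l\to\Omega$, and put $P(s)=\Lambda(1\otimes s)$.

Let $b_i$ be generators of $B$ over $A$, and $u_j$ generators of $N$ over $B$. The image of $1\otimes N$ in $S/I^l$ lies in the $B$-module generated by the products of the $1\otimes u_j$ with the monomials of degree $<l$ in the elements $1\otimes b_i-b_i\otimes 1$ of $I$. Applying $\Lambda$ proves the claim.
\end{proof}

The ring $R$ in the next theorem need not be Noetherian.

\begin{thm}\label{t-embed}
Let $U$ be a normal integral scheme of finite type over a Noetherian ring $A$, let $R=H^0(U,\x O_U)$, and let $\x F$ be a torsion-free coherent sheaf on $U$. Let $N\subseteq H^0(U,\x F)$ be an $R$-submodule of finite rank $r$, and let $s_1,\dots,s_r\in N$ be linearly independent. Then $bN\subseteq\bigoplus Rs_i$ for some non-zero $b\in R$.
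\end{thm}
\begin{proof}
Let $Q$ be the fraction field of $R$ and $\Omega$ the function field of $U$. If $\phi\in\Omega$ is algebraic over $Q$, then $a\phi$ is integral over $R$ for some non-zero $a\in R$, hence $a\phi\in R$ by normality. So $Q$ is algebraically closed in $\Omega$.

Let $\lambda\colon QN\to Q$ be a coordinate function of the basis $s_1,\dots,s_r$. It is enough to find a non-zero $b\in R$ with $b\lambda(N)\subseteq R$. Identify the generic stalk of $\x F$ with $\Omega^e$. Then $QN\subseteq V^e$ for a finite-dimensional $Q$-subspace $V\subseteq\Omega$. Extend $\lambda$ to $V^e$ and apply Lemma \ref{l-diff} to each of its $e$ components. We find that, for every affine open $\Spec B\subseteq U$, the set $\lambda(N)$ lies in a finitely generated $B$-submodule of $\Omega$, so it has a common denominator in $B$. Using a finite affine cover, we get an effective Weil divisor $D=\sum d_iD_i$ on $U$ such that $\dv(\phi)+D\ge0$ for every non-zero $\phi\in\lambda(N)$.

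If some non-zero element of $R$ vanishes along $D_i$, let $b_i$ be such an element. Otherwise $\ord_{D_i}$ is zero on $Q^*$, so no element of $\lambda(N)\subseteq Q$ has a pole along $D_i$; in this case put $b_i=1$. With $b=\prod b_i^{d_i}$, the elements of $b\lambda(N)$ have no poles, so they belong to $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-one}]
Put $R=R(L)$ and $M=M^p_{\x F}(L)$.

$(1)\implies(2)$: The scheme $U=\Spec_X\bigoplus_{m\ge0}\x O_X(mL)$ is normal and integral, and its ring of global functions is $R$. The pullback of $\x F(pL)$ to $U$ is torsion-free, and its module of sections is $M$. Apply Theorem \ref{t-embed} with homogeneous $s_i$. The annihilator of $M/\bigoplus Rs_i$ is a non-zero homogeneous ideal, so we can take $b$ homogeneous. Multiplication by $b$ is the required embedding, up to a shift of degrees.

$(2)\implies(3)$: This follows from $h(mL)=O(m^\kappa)$.

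$(3)\implies(1)$: The ring $R\otimes_Ak$ contains a graded polynomial ring in $\kappa+1$ variables. Hence, if $M$ contains $r$ linearly independent homogeneous elements, then
$$
\sum_{p\le m\le l}h(\x F(mL))\ge c\,r\,l^{\kappa+1}\qquad\text{for } l\gg0,
$$
where $c>0$ does not depend on $r$. So $(3)$ bounds $r$.

Finally, a finitely generated module satisfies $(1)$, and $(2)$ implies finite generation when $R$ is Noetherian.
\end{proof}

The algebra can be recovered from the truncations of a single module. This is a graded analogue of Formanek's theorem on faithful Noetherian modules \cite{Formanek}.

\begin{lem}\label{l-algebra}
Let $\x F$ be a torsion-free coherent sheaf with $M^0_{\x F}(L)\neq0$. If $M^p_{\x F}(L)$ is finitely generated for every $p\ge0$, then $R(L)$ is finitely generated.
\end{lem}
\begin{proof}
Write $M^p=M^p_{\x F}(L)$, and choose $p$ so that $M^0$ is generated in degrees $<p$. Then $M^p\subseteq R(L)_{>0}M^0$. As $M^p$ is finitely generated, there are homogeneous $a_1,\dots,a_r\in R(L)$ of positive degree with $M^p\subseteq\sum a_iM^0$. By induction on the degree, $M^0$ is generated over $R'=A[a_1,\dots,a_r]$ by its part of degree $<p$, which is a finite $A$-module. So $M^0$ is a Noetherian $R'$-module. It contains a copy of $R(L)$, hence $R(L)$ is finite over $R'$.
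\end{proof}

\begin{exa}\label{e-p0}
We construct a normal complex threefold and a divisor $L$ such that $M^0_G(L)$ is finitely generated for every very ample $G$, but $R(L)$ is not.

Let $P$ be the blow-up of $\PP^2$ in nine very general points. Then $-K_P$ is nef and $h^0(-mK_P)=1$ for all $m\ge 0$. Let $F$ be the class of the pencil of lines through the first point. The divisor $F-K_P$ is ample; let $\xi=e(F-K_P)$ be a very ample multiple. Let $\zeta$ be the tautological divisor on $\PP(\x O_P\oplus\x O_P(\xi))$, and let $X$ be given by the Stein factorisation of the product of the morphisms defined by $|\zeta|$ and $|F|$. Thus $X$ is obtained by contracting onto $\PP^1$ the section on which $\zeta$ is trivial. By restricting to this section and to a fibre of the bundle, we see that every very ample divisor on $X$ has the form $G\sim a\zeta+bF$ with $a,b>0$. For all $a\ge0$ and $b\in\Z$,
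$$
H^0(X,a\zeta+bF)=\bigoplus_{0\le i\le a}H^0(P,i\xi+bF)\,z^{a-i},
$$
where $z$ is the section of $\zeta$ given by the summand $\x O_P$.

Put $L=4\zeta-F$. For $l\ge1$, Kodaira vanishing shows that $\x O_P(4l\xi-lF)$ is $0$-regular with respect to $\xi$. So
$$
H^0(P,i\xi-lF)=H^0(P,4l\xi-lF)\cdot H^0(P,(i-4l)\xi)\qquad\text{for } i\ge 4l.
$$
Hence $H^0(c\zeta+lL)=H^0(c\zeta)\cdot H^0(lL)$ for $c\ge0$. Since $G+bL\sim(a+4b)\zeta$, the module $M^0_G(L)$ is generated in degrees $\le b$.

The same formula shows that $S=\bigoplus_{i,l\ge0}H^0(P,i\xi-lF)$ is generated by $R(\xi)$ and the image of $R(L)$ under $z\mapsto1$. Suppose that $R(L)$, and therefore $S$, is finitely generated. Grade $S$ by $w=ei-l$, so that $i\xi-lF=wF-eiK_P$. As $-K_P$ is nef, only degrees $w\ge0$ occur. Thus $S_1=\bigoplus_{i\ge1}H^0(F-eiK_P)$ is finite over $S_0=R(-eK_P)$, a polynomial ring in one variable. This is impossible, because $h^0(F-eiK_P)\ge 2ei+2$ by Riemann--Roch.
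\end{exa}

\section{A test divisor and the growth of sections}

In the next two lemmas, $V$ is a smooth projective variety of dimension $n\ge1$ over an algebraically closed field, $H$ is a very ample divisor on $V$, and
$$
G_V=K_V+(n+2)H.
$$
We fix finitely many prime divisors on a normal birational model of $V$, and denote their valuations by $v_i$. The first lemma is a form of the uniform global generation of multiplier and test ideals \cite{Laz}, \cite{Mustata}.

\begin{lem}\label{l-uniform}
There is an integer $c\ge0$ with the following property. For every Cartier divisor $N$ and every $\Q$-divisor $0\le\Delta\sim_\Q N$, there is $\Gamma\in|K_V+(n+1)H+N|$ such that
$$
v_i(\Delta)-c\le v_i(\Gamma)\le v_i(\Delta)\qquad\text{for all } i.
$$
\end{lem}
\begin{proof}
It is enough to find a non-zero ideal sheaf $\mathfrak a$ such that $\mathfrak a(K_V+(n+1)H+N)$ is globally generated and $v_i(\Delta)-k_i-2\le v_i(\mathfrak a)\le v_i(\Delta)$, where $k_i\ge0$ is the discrepancy of $v_i$ over $V$. A general section then defines $\Gamma$.

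In characteristic zero, take the multiplier ideal $\mathfrak a=\x J(\Delta)$. Global generation follows from Nadel vanishing \cite[Proposition 9.4.26]{Laz}, and the lower bound follows from the definition. If $q\Delta$ is integral, subadditivity \cite[Theorem 9.5.20]{Laz} gives $\x O_V(-q\Delta)=\x J(q\Delta)\subseteq\mathfrak a^q$, which proves the upper bound.

In positive characteristic, let $q$ be a large power of the characteristic, let $\Phi$ be the $q$-th power Frobenius, and put $\Delta_q=\lfloor q\Delta\rfloor$. Define $\mathfrak a$ so that $\mathfrak a\omega_V$ is the image of the trace map $\Phi_*(\omega_V(-\Delta_q))\to\omega_V$. The divisors $qN-\Delta_q$ lie in finitely many linear equivalence classes. So, for $q\gg0$, Serre vanishing gives
$$
H^j(V,K_V+qN-\Delta_q+q(n+1-j)H)=0\qquad\text{for } 1\le j\le n.
$$
Thus $\Phi_*(\omega_V(-\Delta_q))\otimes\x O_V(N+(n+1)H)$ is $0$-regular, and its quotient is globally generated. Locally, $\Phi_*\x O_V$ is free and the trace generates its dual as a $\Phi_*\x O_V$-module. Hence a local equation of $\Delta_q$ lies in the Frobenius power $\mathfrak a^{[q]}$, and $qv_i(\mathfrak a)\le v_i(\Delta_q)\le qv_i(\Delta)$. Finally, the trace of a rational form does not depend on the birational model, and it sends forms of order $\ge qb$ along a prime divisor to forms of order $\ge b$. So $v_i(\mathfrak a)+k_i\ge\lfloor v_i(\Delta_q)/q\rfloor\ge v_i(\Delta)-2$ for $q\gg0$.
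\end{proof}

Suppose now that the set of $v_i$ is non-empty, and that $D$ is an effective divisor on $V$ with $v_i(D)>0$ for all $i$. For a non-zero rational section $s$ of an invertible sheaf, we measure the poles of $s$ by
$$
\mu(s)=\max_i\frac{-v_i(\dv s)}{v_i(D)}.
$$

\begin{lem}\label{l-poles}
There is an integer $c\ge0$ such that, for every integer $a\ge1$, every non-zero $s\in H^0(V\setminus D,aH)$ and every rational $t\in[0,1/a]$, there is a non-zero $s'\in H^0(V\setminus D,G_V)$ with
$$
t\mu(s)\le\mu(s')\le t\mu(s)+c.
$$
\end{lem}
\begin{proof}
We may assume that $H\ge0$ and $v_i(H)=0$ for all $i$. For an integer $m\gg0$,
$$
0\le\Delta:=t\dv(s)+(1-ta)H+mD\sim_\Q H+mD.
$$
Take $\Gamma\in|G_V+mD|$ as in Lemma \ref{l-uniform}, and take $s'$ with $\dv(s')=\Gamma-mD$.
\end{proof}

The next estimate is a geometric form of Siegel's lemma.

\begin{lem}\label{l-siegel}
Let $W$ be a normal projective variety over an algebraically closed field, and let $g\colon W\to\PP^\kappa$ be a surjective morphism whose generic fibre has dimension $d$, where $\kappa,d\ge1$. Let $G,D$ be Cartier divisors on $W$, and let $r_j$ be the rank of $\x V_j=g_*\x O_W(G+jD)$. Then there is a constant $C$ such that
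$$
h^0(\x V_j(m))\ge r_j\frac{m^\kappa}{\kappa!}-Cj^{d+1}m^{\kappa-1}\qquad\text{for } m\ge j\gg0.
$$
\end{lem}
\begin{proof}
Choose a very ample prime divisor $S$ such that $D+S$ is ample. It dominates $\PP^\kappa$ because $d\ge1$. Take a birational morphism $S'\to S$ from a projective variety admitting a generically finite surjection $\sigma\colon S'\to\PP^\kappa\times\PP^{d-1}$ over $\PP^\kappa$. As $\sigma^*\x O(1,1)$ is big, there is $b>0$ such that the pullbacks to $S'$ of $\x O(G)$, $\x O(D)$ and $\x O(S)$ all embed in $\sigma^*\x O(b,b)$. We may also assume that $\sigma_*\x O_{S'}$ embeds in a sum of copies of $\x O(b,b)$. Then, for $j\ge1$ and $0\le i\le j$, the sheaf $g_*\x O_S(G+jD+iS)$ embeds in a sum of copies of $\x O_{\PP^\kappa}(4bj)$. A subsheaf of rank $\rho$ embeds, by a projection, in a sum of $\rho$ copies.

Put $\x V_{j,i}=g_*\x O_W(G+jD+iS)$, so that
$$
\x V_j=\x V_{j,0}\subseteq\dots\subseteq\x V_{j,j},\qquad \x V_{j,i}/\x V_{j,i-1}\subseteq g_*\x O_S(G+jD+iS).
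$$
For $j\gg0$, the sheaf $\x V_{j,j}$ is $0$-regular by Serre vanishing, hence contains $\x O^{\oplus N}$, where $N=O(j^d)$ is its rank. The ranks of the successive quotients add up to $N-r_j$. Therefore
\begin{align*}
h^0(\x V_j(m))&\ge N\binom{m+\kappa}{\kappa}-(N-r_j)\binom{m+4bj+\kappa}{\kappa}\\
&\ge r_j\binom{m+\kappa}{\kappa}-N\left[\binom{m+4bj+\kappa}{\kappa}-\binom{m+\kappa}{\kappa}\right].
\end{align*}
The expression in square brackets is $O(jm^{\kappa-1})$ for $j\le m$.
\end{proof}

We will use de Jong's theorem \cite[4.1, 4.2]{dJ} in this form: if $Y$ is an integral projective scheme over a field $K$, there is a generically finite surjection $Y'\to Y$ with $Y'$ smooth, projective and geometrically integral over a finite extension of $K$.

\begin{proof}[Proof of Theorem \ref{t-test}]
We may assume that $n\ge1$. Let $\pi\colon X'\to X_k$ be given by de Jong's theorem, with $X'$ smooth over $k'$, and put $V=X'\times_{k'}\bar k$. Fix a very ample $H$ on $X'$. Choose a very ample $G_0$ on $X$ for which there is an embedding
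$$
\pi_*\x O_{X'}(K_{X'}+(n+2)H)\subseteq\x O_{X_k}(G_0)^{\oplus r}.
$$
For all Cartier divisors $L,G$ on $X$ we then have
$$
h^0(V,mL+G_V)\le r\,h(mL+G_0),\qquad h(mL+G)\le[k':k]\,h^0(V,mL+G).
$$
Since $X_k$ is normal, $R(\pi^*L)$ is integral over $R(L)\otimes_Ak$, so $L$ has Iitaka dimension $\kappa$ on $V$. Thus it is enough to prove the theorem on $V$, with $G_V$ in place of $G_0$.

If $L$ is pseudo-effective, then $N=mL+H$ is big, and $(1)$ follows from Lemma \ref{l-uniform}.

For $(2)$, we may replace $L$ by a multiple $JL$: the first alternative for $JL$, applied to the sheaves $\x F(iL)$ with $0\le i<J$, gives it for $L$. So we may assume that there are algebraically independent $s_0,\dots,s_\kappa\in H^0(V,L)$, and that $L=\dv(s_0)$. Let $W$ be the normalised graph of the map $V\dashrightarrow\PP^\kappa$ which they define, with projections $f\colon W\to V$ and $g\colon W\to\PP^\kappa$. Let $Y$ be the generic fibre of $g$. It is normal of dimension $d=n-\kappa$ over $K=\bar k(s_1/s_0,\dots,s_\kappa/s_0)$. Let the $v_i$ be given by the components of $f^*L$ which dominate $\PP^\kappa$, and define $\mu$ using $D=L$. A non-zero section $s\in H^0(V\setminus L,G)$ belongs to $H^0(Y,G+jL)$ iff $\mu(s)\le j$.

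Suppose first that there are no $v_i$, or that $\mu$ is bounded above on $H^0(V\setminus L,aH)$ for each $a\ge 1$. Then each of these spaces lies in a finite-dimensional $K$-vector space $H^0(Y,aH+jL)$. An element $u$ of degree $m$ of $M^0_{aH}(L)$ gives $u/s_0^m\in H^0(V\setminus L,aH)$, and a $K$-linear relation among such quotients gives an $R(L)$-linear relation among the numerators. So $M^0_{aH}(L)$ has finite rank for each $a$. By Theorem \ref{t-one}, the first alternative holds.

Otherwise $d\ge1$, and $\mu$ is unbounded above on $H^0(V\setminus L,aH)$ for some $a$. Given an integer $j\ge1$, pick $s$ with $\mu(s)\ge aj$ and apply Lemma \ref{l-poles} with $t=j/\mu(s)$. We get $s'\in H^0(V\setminus L,G_V)$ with $j\le\mu(s')\le j+c$. Hence the non-decreasing sequence $r_j=\dim_KH^0(Y,G_V+jL)$ satisfies $r_{j+c}>r_{j-1}$. So there is $c_1>0$ with $r_j\ge c_1j$ for $j\gg0$.

If $\kappa=0$, then $Y=V$ and we are done. If $\kappa\ge1$, we use the embedding $g^*\x O(1)\subseteq\x O_W(f^*L)$ and Lemma \ref{l-siegel} to get
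$$
h^0(V,G_V+2mL)\ge h^0(V,G_V+(j+m)L)\ge jm^{\kappa}\left(\frac{c_1}{\kappa!}-\frac{Cj^d}{m}\right)
$$
for $m\ge j\gg0$. Taking $j=\lfloor\delta m^{1/d}\rfloor$, with $\delta>0$ small and fixed, gives the second alternative.
\end{proof}

\begin{exa}\label{e-gap}
We use Cutkosky's construction \cite{Cutkosky}; fractional growth for $\mathbb R$-divisors was found by Lesieutre \cite{Lesieutre}. Let $S=C\times C$, where $C$ is an elliptic curve over an algebraically closed field. Let $F_1,F_2$ be fibres of the two projections, and let $D$ be the diagonal minus $F_1+F_2$. Then $D\cdot F_i=0$ and $D^2=-2$. On $X=\PP(\x O_S\oplus\x O_S(D))$, let $E$ be the tautological divisor given by the first summand. Put $L=F_1+E$ and $G=E+2F_1+2F_2$. The divisor $G$ is ample, and for $m,a\ge 0$,
$$
H^0(X,mL+aG)=\bigoplus_{j=0}^{m+a}H^0(S,N_j),\qquad N_j=(m+2a)F_1+2aF_2+jD.
$$
The $j$-th summand vanishes to order $m+a-j$ along $E$. We have $N_j^2/2=2a(m+2a)-j^2$, and $h^0(N_j)=0$ if this is negative. Taking $a=0$ shows that $R(L)\simeq R(F_1)$ is finitely generated and $\kappa=1$.

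Now fix $a\ge1$. Then $h^0(N_j)=N_j^2/2$ if $N_j^2>0$, and $h^0(N_j)\le h^0(N_j+F_1)=2a$ if $N_j^2=0$. So $h^0(mL+aG)$ lies between two positive multiples of $m^{3/2}$. Thus the exponent in Theorem \ref{t-test} is attained. Products with $(\PP^{\kappa-1},\x O(1))$ give the same conclusion for every $\kappa\ge1$ with $n=\kappa+2$.

By Theorem \ref{t-one}, $M^0_G(L)$ is not finitely generated. However, Nakayama's $\kappa_\sigma(L)$, the largest integer $l$ with $\limsup h^0(mL+aG)/m^l>0$ for some $a$, equals $1=\kappa$. Moreover, every section of $mL+aG$ vanishes along $E$ to order at least $m+a-\sqrt{2a(m+2a)}$. Letting $a/m\to0$ gives $N_\sigma(L)=E$. So $L=F_1+E$ is a Zariski decomposition in the sense of \cite{Nakayama}, with semi-ample positive part.
\end{exa}

\section{Finite generation and good decompositions}

\begin{proof}[Proof of the equivalence of $(1)$--$(4)$ in Theorem \ref{t-main}]
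Clearly $(2)$ implies $(3)$. Assume $(1)$ or $(3)$. The module $M^0_{G_0}(L)$ is finitely generated, and it is non-zero in every degree $m\ge 0$ by Theorem \ref{t-test}. So $\kappa\ge0$. The algebra $R(L)$ is finitely generated, by assumption or by Lemma \ref{l-algebra}. Theorem \ref{t-one} now gives $(4)$.

Assume $(4)$, possibly with the weaker bound. Then the first alternative of Theorem \ref{t-test}$(2)$ holds, and Theorem \ref{t-one} gives $(1)$ and $(2)$.
\end{proof}

The next two lemmas prove $(5)\implies(2)$.

\begin{lem}\label{l-stable}
Let $g\colon W\to T$ be a contraction of Noetherian integral schemes with $W$ normal, and let $E$ be negative over $T$. Then, for every Cartier divisor $D$ on $W$, the increasing sequence of sheaves $g_*\x O_W(D+mE)$ is eventually constant.
\end{lem}
\begin{proof}
Let $G,t$ be as in the definition of negativity. We may assume that $T$ is affine and $E=\sum e_iE_i\neq0$. It is enough to show that $H^0(W\setminus E,D)$ is a finite $\x O_T(T)$-module, and for this we may assume that $D=aG$ with $a>0$.

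Let $0\ne s\in H^0(W\setminus E,aG)$. Put $\mu=\max_i(-\ord_{E_i}(s)/e_i)$, and suppose that the maximum is attained at $E_1$. Assume that $\mu\ge at$. For sufficiently divisible $N$, the power $s^N$ is a section of $N(aG+\mu E)$ which does not vanish along $E_1$. Multiply it by a section of the free divisor $N(\mu/t-a)G$ which does not vanish along $E_1$. The result is a section of $(N\mu/t)(G+tE)$ which does not vanish along $E_1$, a contradiction. Hence $H^0(W\setminus E,aG)=H^0(W,aG+atE)$.
\end{proof}

\begin{lem}\label{l-decomp-to-fg}
Assume that $X$ is normal. Let $Jf^*L\sim g^*H+E$ be as in the definition of a good decomposition, except that $E\ge0$ is only assumed to satisfy the conclusion of Lemma \ref{l-stable}. Then condition $(2)$ of Theorem \ref{t-main} holds.
\end{lem}
\begin{proof}
The Noetherian ring $R(H)$ maps to $R(L)$. Let $G$ be a Cartier divisor on $X$. For $0\le i<J$, the sheaf $\x G_i=\bigcup_m g_*\x O_W(f^*(G+iL)+mE)$ is coherent, and for every $q$ there is an inclusion of $R(H)$-modules
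$$
\bigoplus_{m\ge q}H^0(X,G+(mJ+i)L)\subseteq\bigoplus_{m\ge q}H^0(T,\x G_i(mH)).
$$
The right side is finite over $R(H)$ because $H$ is ample. So $M^p_G(L)$ is a Noetherian $R(H)$-module. Hence so is $M^p_{\x F}(L)$ for every torsion-free coherent $\x F$.
\end{proof}

For the converse, assume that $A$ is excellent and that $(1)$--$(4)$ hold. Choose $J>0$ such that $R(JL)$ is generated in degree one. Let $f\colon W\to X$ be any projective birational morphism with $W$ normal such that the base ideal of $|Jf^*L|$ is invertible, say equal to $\x O_W(-E)$. For example, take the normalised blow-up of the base ideal of $|JL|$. We get a surjection $g\colon W\to T=\Proj R(JL)$ and an ample divisor $H$ on $T$ with $Jf^*L\sim g^*H+E$. The following theorem completes the proof of Theorem \ref{t-main}.

\begin{thm}\label{t-negative}
In this situation, $g$ is a contraction. For every $g$-ample divisor $G$ and every $t\gg0$, the stable base locus of $G+tE$ over $T$ contains $\Supp E$.
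\end{thm}

For the vertical components of $E$, we replace the negativity lemma for very exceptional divisors \cite[\S3]{B-flips} by the Izumi--Rees theorem \cite{Rees}, \cite{HS}. We use it as follows. Let $(\x O,\mathfrak m)$ be an excellent normal local domain; such a ring is analytically irreducible. Let $w,w'$ be discrete valuations of its fraction field, centred at $\mathfrak m$, whose residue fields have transcendence degree $\dim\x O-1$ over $\x O/\mathfrak m$. Then $w\le Cw'$ on $\x O\setminus\{0\}$ for some constant $C$.

\begin{proof}
For $j\ge0$ and $m\gg0$, we have
$$
H^0(T,mH)\subseteq H^0(W,mg^*H+jE)\subseteq H^0(X,mJL)=H^0(T,mH).
$$
Therefore
\begin{equation}\tag{$*$}
g_*\x O_W(jE)=\x O_T\qquad\text{for all } j\ge0.
\end{equation}
In particular, $g$ is a contraction and $T$ is normal. Let $K$ be the function field of $T$, let $Y$ be the generic fibre of $g$, and put $d=\dim Y$.

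We will show that, over each affine open subset of $T$, the sections of $aG$ on $W\setminus E$ have poles of order at most $Ca$, with $C$ independent of $a\ge1$. Then, for $t>C$, every section of $a(G+tE)$ over that subset vanishes along every component of $E$. Taking a finite affine cover of $T$ will finish the proof.

\emph{Step 1: the generic fibre.} Let $D$ be a Cartier divisor on $W$, let $j\ge 0$, and put $r=\dim_KH^0(Y,D+jE)$. For $m\gg0$ the sheaf $g_*\x O_W(D+jE)(mH)$ is globally generated. So $H^0(W,D+mJf^*L)$ contains $r$ elements which are linearly independent over $K$, hence over $R(JL)$. By $(2)$, the module $M^0_{f_*\x O_W(D)}(L)$ is finite over $R(L)$, hence over $R(JL)$. Thus $r$ is bounded independently of $j$. It follows that $H^0(Y\setminus E,\x G)$ is finite-dimensional for every torsion-free coherent sheaf $\x G$ on $Y$.

We claim that there is an integer $t_1\ge0$ such that
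$$
H^0(Y\setminus E,aG)=H^0(Y,aG+at_1E)\qquad\text{for all } a\ge1.
$$
We may assume that $E|_Y\ne0$. Let $Y'\to Y$ be given by de Jong's theorem, with $Y'$ smooth over $K'$, and put $V=Y'\times_{K'}\bar K$. Choose a very ample $H'$ on $Y'$ with $H'-G$ very ample. We apply Lemma \ref{l-poles} to $V$, $H'$, the pullback of $E$, and the valuations of all the components of this pullback. The space $H^0(V\setminus E,G_V)$ is finite-dimensional, as we see by pushing forward from $Y'$ to $Y$. So $\mu\le t_1$ on it for some integer $t_1\ge0$. The lemma, with $t=1/a$, gives $\mu\le at_1$ on $H^0(V\setminus E,aH')$. Multiplying by general sections of $a(H'-G)$, we get the same bound on $H^0(V\setminus E,aG)$. As $Y$ is normal, the claim follows.

From now on, replace $T$ by an affine open subset $\Spec B$, and $W$ by its inverse image. Choose a Cartier divisor $D_1\ge t_1E$ such that $G'=G+D_1$ is ample. The ring $S=\bigoplus_{a\ge0}H^0(W,aG')$ is a normal domain, finitely generated over $S_0=B$. Take a non-zero section of $aG$ on $W\setminus E$, and let $s$ be its image in $H^0(W\setminus E,aG')$. By the claim, $s\in S_a\otimes_BK$. It is enough to find a non-zero $b\in B$, independent of $a$ and $s$, with $b^as\in S_a$.

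\emph{Step 2: points of codimension one.} Let $\mathfrak p\subset B$ be a prime of height one. If no component of $E$ has generic point over $\mathfrak p$, then $s\in(S_a)_{\mathfrak p}$. Consider one of the finitely many other primes $\mathfrak p$ of height one. Let $\varpi$ be a uniformiser of $B_{\mathfrak p}$, and let $F_0,\dots,F_q$ be the components of the fibre over $\mathfrak p$. One of them, say $F_0$, is not contained in $E$, since otherwise $1/\varpi$ would contradict $(*)$. Define valuations on $S$ by
$$
w_i\Big(\sum_l u_l\Big)=\min_l\big(\ord_{F_i}(u_l)+l\big),\qquad u_l\in S_l,
$$
where $\ord_{F_i}$ is the order of vanishing of a section. They are centred at the prime $\mathfrak p\oplus S_{>0}$, which has height $d+2$. Each $w_i$ is a Gauss extension of $\ord_{F_i}$, and $F_i$ has dimension $d$ over the residue field $k(\mathfrak p)$. So the residue field of $w_i$ has transcendence degree $d+1$ over $k(\mathfrak p)$. By the Izumi--Rees theorem, there is $C$ with $w_0\le Cw_i$ on $S_{\mathfrak p}\setminus\{0\}$ for all $i$.

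Let $e$ be the least integer with $u=\varpi^es\in(S_a)_{\mathfrak p}$, and suppose that $e>0$. By minimality, $\ord_{F_i}(u)<\ord_{F_i}(\varpi)$ for some $i$. Since $s$ has no pole along $F_0$,
$$
e\le w_0(u)\le Cw_i(u)\le C(\ord_{F_i}(\varpi)+a).
$$
So $e$ is at most a fixed multiple of $a$. Hence there is a non-zero $b_1\in B$, independent of $a$ and $s$, such that $b_1^as\in(S_a)_{\mathfrak p}$ for every prime $\mathfrak p$ of height one.

\emph{Step 3: the remaining points.} By Noether normalisation, $S\otimes_BK$ is finite over a polynomial ring $K[x]=K[x_0,\dots,x_d]$ with $x_i\in S$ homogeneous. Choose finitely many homogeneous generators $u_i$ of $S$ over $B$, of positive degree, and a non-zero $b_2\in B$ such that every $b_2u_i$ is integral over $B[x]$. Then all elements of $b_2^aS_a$ are integral over $B[x]$. By Step 2, the element $(b_1b_2)^as$ is integral over $K[x]$, and over $B_{\mathfrak p}[x]$ for every $\mathfrak p$ of height one. So its minimal polynomial over $K(x)$ has coefficients in
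$$
K[x]\cap\bigcap_{\mathfrak p}B_{\mathfrak p}[x]=B[x].
$$
Thus it is integral over $S$, and it belongs to $S$ by normality. We take $b=b_1b_2$.
\end{proof}

\begin{rem}\label{r-contract}
Let $X$ be the blow-up of $\PP^2_\C$ in ten very general points of a smooth cubic, and let $L=E$ be the birational transform of the cubic. Since $E^2=-1$, this is a good decomposition with $T$ a point. But no birational morphism onto a projective surface contracts $E$ \cite[Example V.5.7.3]{Hartshorne}.
\end{rem}

\begin{rem}\label{r-nonnormal}
Let $A$ be excellent, let $X$ be integral with normalisation $\nu\colon X'\to X$, and let $L$ be pseudo-effective. Then condition $(2)$ of Theorem \ref{t-main} holds iff $\nu^*L$ has a good decomposition and $R(\nu^*L)$ is integral over $R(L)$. For necessity, apply $(2)$ to the sheaves $\nu_*\x G$ with $\x G$ torsion-free, including $\x G=\x O_{X'}$. Conversely, $R(\nu^*L)$ is finitely generated, hence finite over $R(L)$, and so $R(L)$ is finitely generated by the Artin--Tate lemma. It remains to note that every torsion-free coherent sheaf on $X$ embeds in a sheaf $\nu_*\x O_{X'}(\nu^*G)^{\oplus r}$.
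\end{rem}

\begin{exa}\label{e-nonnormal}
The integrality condition does not follow from $(4)$. Let $x$ be the coordinate on the first factor of $\PP^1_\C\times\PP^1_\C$. Let $X'$ be the blow-up at $(0,0)$, with exceptional curve $E$, and let $C$ be the birational transform of $\PP^1\times\{0\}$. Put $L'=2F_\infty+F_0+E$, where $F_c$ is the full fibre $x=c$. Then $L'|_C=2\cdot0+2\cdot\infty$ is a pullback under the double cover $u=x+x^{-1}\colon C\to\PP^1$. Let $\nu\colon X'\to X$ be the pinching along $u$ \cite{Ferrand}. The divisor $L'$ descends to a Cartier divisor $L$ on $X$. An ample divisor of even degree on $C$ also descends, so $X$ is projective.

The ring $R(L')$ has a basis consisting of the $x^it^m$ with $-m\le i\le2m$, where $t$ records the degree. The subring $R(L)$ consists of the elements invariant under $x\mapsto x^{-1}$, so $R(L)=\C[t,ut]$ and $\kappa=1$. As $L'$ has a good decomposition over $\PP^1$, we have $h(\x F(mL))=O(m)$ for all torsion-free coherent $\x F$ on $X$. But $M^0_{\nu_*\x O_{X'}}(L)=R(L')$ is not finite over $R(L)$, since $x^2t$ is not integral over $\C[t,ut]$.
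\end{exa}

\section{Generalised pairs and minimal models}

\textbf{Set up.} In this section, $X\to Z=\Spec A$ is a projective morphism of complex varieties and $(X/Z,B+M)$ is a generalised lc pair. Here $B$ is a $\Q$-divisor, and $M$ is the pushdown of a nef$/Z$ $\Q$-Cartier $\Q$-divisor on a birational model. We refer to \cite{BZ}, \cite{HL} for the basic notions.

A \emph{log minimal model} is a $\Q$-factorial generalised dlt pair $(Y/Z,B_Y+M_Y)$, projective over $Z$, birational to $X$ over $Z$, and with the same nef part, which satisfies the following. The boundary $B_Y$ is the birational transform of $B$ plus the reduced exceptional divisor of $Y\dashrightarrow X$. The divisor $K_Y+B_Y+M_Y$ is nef$/Z$. Every prime divisor on $X$ which is exceptional over $Y$ has strictly larger log discrepancy on $Y$ than on $X$.

\begin{proof}[Proof of Theorem \ref{t-pairs}]
Assume that there is a log minimal model with $K_Y+B_Y+M_Y$ semi-ample$/Z$, defining a contraction $\pi\colon Y\to T$. On a common resolution $f\colon W\to X$, $q\colon W\to Y$, write
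$$
f^*(K_X+B+M)=q^*(K_Y+B_Y+M_Y)+E_0.
$$
We have $f_*E_0\ge0$, and $-E_0$ is nef over $X$, so $E_0\ge0$ by the negativity lemma. A prime divisor on $Y$ either appears on $X$ with the same boundary coefficient, or has log discrepancy zero on $Y$. In both cases its coefficient in $E_0$ is at most zero. So $E_0$ is exceptional over $Y$. For sufficiently divisible $J$ we get $Jf^*L\sim g^*H+E$, with $g=\pi q$, $E=JIE_0$ and $H$ ample. For any divisor $D$ on $W$, all the sheaves $g_*\x O_W(D+mE)$ lie in the coherent sheaf $\pi_*\x O_Y(q_*D)$. Lemma \ref{l-decomp-to-fg} gives condition $(2)$.

Conversely, assume the conditions of Theorem \ref{t-main}. As in \cite[Theorem 4.5]{B}, we contract the fixed part by a minimal model program with scaling. Choose $J$ such that $R(JL)$ is generated in degree one. Take a log resolution $f\colon W\to X$ on which $M_W$ is nef$/Z$, the nef part descends, and the base ideal of $|JL|$ becomes invertible. Let $B_W$ be the birational transform of $B$ plus the reduced exceptional divisor. After replacing $J$ by a multiple,
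$$
L_W:=JI(K_W+B_W+M_W)=Jf^*L+E',
$$
where $E'\ge0$ is Cartier and exceptional over $X$. So $R(L_W)=R(JL)$, and the base ideal of $|L_W|$ is invertible. For any divisor $G$ on $W$, the module $M^0_G(L_W)$ is contained in $M^0_{\x O_X(f_*G)}(JL)$, which is finite over $R(JL)$. Thus $L_W$ satisfies condition $(1)$. By Theorem \ref{t-negative}, applied on $W$ itself, there is a good decomposition $L_W\sim g^*H+E$ with $g\colon W\to T$.

Choose an ample divisor $G$ on $W$ such that $K_W+B_W+M_W+G$ is ample. Take $t\gg0$ as in Theorem \ref{t-negative}, and put $\epsilon=1/(tJI)$. As $M_W+\epsilon G$ is ample, there is a big boundary $\Delta\sim_\Q B_W+M_W+\epsilon G$ with $(W,\Delta)$ klt. Note that $K_W+\Delta\sim_\Q\epsilon(G+tE)$ over $T$, and this divisor is big over $T$. For a $\Q$-factorial klt pair with big boundary and pseudo-effective log canonical divisor, the minimal model program with scaling ends with a model on which that divisor is semi-ample \cite[Corollaries 1.4.2 and 3.9.2]{BCHM}. Run this program for $K_W+\Delta$ over $T$, with scaling of a general $\Q$-divisor $\Q$-linearly equivalent to $G$, and let $Y$ be the result.

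On each contracted ray, the transform of $K_W+\Delta$ is negative and that of $K_W+\Delta+\lambda G$ is zero for some $\lambda>0$. So the transform of $G$ is positive on the ray, and that of $K_W+B_W+M_W$ is negative. The program is therefore also a $(K_W+B_W+M_W)$-program. In particular, $(Y,B_Y+M_Y)$ is $\Q$-factorial generalised dlt, and the log discrepancies of the contracted divisors increase.

Every component of $E$ lies in the stable base locus of $K_W+\Delta$ over $T$, whereas $K_Y+\Delta_Y$ is semi-ample over $T$. So $E$ is contracted. Hence $JI(K_Y+B_Y+M_Y)$ is linearly equivalent to the pullback of $H$, which is semi-ample$/Z$. Finally, prime divisors on $X$ have the same log discrepancies for $(X,B+M)$ and for $(W,B_W+M_W)$. So $(Y/Z,B_Y+M_Y)$ is the required log minimal model.
\end{proof}

\end{document}
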